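\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}^K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{An Elementary Proof of the Oracle Inequality for\\
Cross-Validated Model Averaging Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wan, Fang and Jiang (2025) proved an oracle inequality for the $\ell_1$ error of model averaging weights chosen by cross-validation, allowing a general smooth convex loss and exponentially many candidate models. We give a short proof whose only concentration tool is Bernstein's inequality for scalar averages. The curvature of the empirical risk is checked on one finite grid of weights and is carried to the whole simplex by Maurey's random rounding. No symmetrization, contraction or peeling is needed. The resulting bound is slightly stronger than the original: one of its three terms and both of its side conditions disappear. When correct models are among the candidates, the same argument shows that the weights concentrate on them, under fewer assumptions than before.
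\end{abstract}

\section{Introduction}

Frequentist model averaging combines candidate estimators with weights computed from the data \citep{hansen2007}, and cross-validation is a standard way to compute them \citep{hansen2012,ando2014,zhang2023}. \citet{wan2025} analyze this procedure when both the dimension $p$ and the number of candidates $K$ may exceed the sample size $n$. Their main non-asymptotic result, the theorem in their Section 3.1.1, bounds the $\ell_1$ distance between the cross-validation weight $\hat w$ and an optimal population weight $w^*$. That theorem is the subject of this paper.

Its original proof, the only one we know of, follows the theory of regularized $M$-estimators \citep{negahban2012}. It first establishes restricted strong convexity over a Euclidean ball in $\R^p$, by truncation, symmetrization, the contraction principle, the bounded differences inequality, peeling and rescaling. This property is then applied in each fold to the fitted coefficient vectors, whose $\ell_1$ norms must be controlled. An artificial penalty supplies a cone condition, and a quadratic inequality yields the bound. Related arguments pair the empirical and population optimality conditions and then control a supremum of the gradient process; see \citet{koltchinskii2009} for bounded dictionaries, and \citet{foster2018} for uniform convergence of gradients by contraction. More recently, \citet{yu2026} obtained non-asymptotic loss and risk bounds for a different weight criterion.

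We avoid the supremum altogether. Put $\epsilon=\sqrt{\log(pK)/n}$. At a fixed weight vector, the first-order Taylor remainder of the empirical risk is at least half of its mean, except with probability $2e^{-cn}$. A union bound therefore covers all weight vectors whose entries are multiples of $1/N$, where $N$ is a small multiple of $\epsilon^{-2}$. Every other weight vector can be rounded to this grid at an expected cost of order $\epsilon^2$. That cost matters only when $\norm{\hat w-w^*}_1<\epsilon$, and in this case there is nothing to prove.

The ingredients are known. Random rounding is due to Maurey \citep{pisier1981}. It has a long history in convex aggregation \citep{nemirovski2000,lecue2013}, and \citet{peng2026} applies it to Mallows weights. Its cost for smooth losses is studied by \citet{shalev2010}. The closest precedent for our use of it is the transfer principle of \citet[Lemma 5.1]{oliveira2013}, which extends a lower bound on a quadratic form from sparse vectors to all vectors. \citet{li2016} observe, for sparse targets, that a simplex constraint gives a cone condition for free. The use of the population optimality condition to discard the gradient at $w^*$ is retained from \citet{wan2025}. Our contribution is to combine these ideas, with the following results.
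\begin{enumerate}
\item We prove the oracle inequality in full, from Bernstein's inequality and elementary convexity. Cross-validation enters only through a bound on one empirical second moment per fold and candidate.
\item We remove the square-root term from the inequality, together with the upper bounds imposed on the estimation rate and on the size of the index set. The assumed $\ell_1$ accuracy of the candidate estimators is not needed either.
\item We deduce in a few lines the weight consistency theorem for the case where some candidates are correct. Its original proof needs a further assumption and a second pass through restricted strong convexity.
\end{enumerate}

Section~\ref{sec:setup} describes the procedure, Section~\ref{sec:theory} states the results, and Section~\ref{sec:conclusion} concludes. Complete proofs are in the Appendix.

\vspace{0.2cm}
{\sc Notation.} Let $[K]=\{1,\dots,K\}$, let $e_k$ be the $k$-th coordinate vector, and let $\Delta_S$ be the restriction of a vector $\Delta$ to an index set $S$. For $j=1,2$, put $\norm{U}_{\psi_j}=\inf\{t>0:\E\exp(|U|^j/t^j)\le2\}$. For a random vector $X$, $\norm{X}_{\psi_2}$ is the supremum of $\norm{\ip{v}{X}}_{\psi_2}$ over unit vectors $v$. On $\R^n$ we use $\ip{\mu}{\nu}_n=n^{-1}\sum_i\mu_i\nu_i$ and the associated norm $\norm{\cdot}_n$. The positive constants $C$ and $c$ may change at each occurrence. All constants depend only on the number of folds, the loss, and the constants in Assumptions~\ref{as:loss}--\ref{as:fit}.

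\section{Model Averaging via Cross-Validation}\label{sec:setup}

Let $(Y_i,X_i)\in\mathcal Y\times\R^p$, $i\in[n]$, be independent and identically distributed. The loss $L(y,\mu)$ is convex in $\mu$ and has finite expected values at linear predictors. Its derivatives in $\mu$ are written $L'$ and $L''$. There are $K\ge2$ candidate models, given by index sets $\mathcal A_k\subseteq[p]$. The pseudo-true value $\beta^*_{(k)}$ minimizes $\E L(Y_1,\ip{\beta}{X_1})$ among vectors supported on $\mathcal A_k$, and $B^*=(\beta^*_{(1)},\dots,\beta^*_{(K)})$.

The sample is divided into a fixed number $J\ge2$ of folds $\mathcal I_1,\dots,\mathcal I_J$ of size $n/J$. The estimator $\hat\beta^{[-m]}_{(k)}$ of $\beta^*_{(k)}$ is computed from the $n_{-1}=n-n/J$ observations outside $\mathcal I_m$. In \citet{wan2025} it is a penalized empirical risk minimizer, but its form plays no role here. Write $\hat B^{[-m]}=(\hat\beta^{[-m]}_{(1)},\dots,\hat\beta^{[-m]}_{(K)})$. On the simplex $\W=\{w\in[0,1]^K:\sum_kw_k=1\}$, define
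\[
CV(w)=\sum_{m=1}^J\sum_{i\in\mathcal I_m}L\big(Y_i,\ip{\hat B^{[-m]}w}{X_i}\big),
\qquad
R^*(w)=\E L\big(Y_1,\ip{B^*w}{X_1}\big).
\]
The weight estimator $\hat w$ is any minimizer of $CV$ over $\W$. An \emph{optimal weight} $w^*$ is any minimizer of $R^*$ over $\W$.

\section{Theoretical Results}\label{sec:theory}

The assumptions are those of \citet{wan2025}, except that the third is weakened.

\begin{assumption}\label{as:loss}
The function $\mu\mapsto\inf_{y\in\mathcal Y}L''(y,\mu)$ is continuous and positive. For every $y$, the function $L'(y,\cdot)$ is $L_u$-Lipschitz.
\end{assumption}

\begin{assumption}\label{as:design}
We have $\norm{X_1}_{\psi_2}\le K_x$ and $\norm{L'(Y_1,0)}_{\psi_2}\le K_y$. All eigenvalues of the covariance matrix of $X_1$ are at least $\kappa_l>0$.
\end{assumption}

Fix $q\in[0,1]$. Let $H_q=\max_k\norm{\beta^*_{(k)}}_q^q$ if $q>0$, let $H_0$ be the largest number of nonzero entries of a vector $\beta^*_{(k)}$, and let $p_u=\max_k|\mathcal A_k|$.

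\begin{assumption}\label{as:fit}
We have $\max_k\norm{\beta^*_{(k)}}_2\le K_\beta$. For each $m\in[J]$, $k\in[K]$ and $\delta\in(0,1)$, with probability at least $1-4\exp(-n_{-1}\delta^2)$,
\[
\norm{\hat\beta^{[-m]}_{(k)}-\beta^*_{(k)}}_2\le C_0\sqrt{H_q}\,\Big(\delta+\sqrt{(\log p_u)/n_{-1}}\Big)^{1-q/2}.
\]
\end{assumption}

This is the $\ell_2$ part of the corresponding assumption in \citet{wan2025}, written at the training sample size $n_{-1}$, where their proof also applies it. We omit the $\ell_1$ part. The rate in their theorem is
\[
T_{n,q}=\sqrt{H_q}\,\epsilon^{1-q/2},\qquad\text{where }\epsilon=\sqrt{\log(pK)/n}.
\]

\subsection{Upper Bound}

Both of our theorems follow from one inequality.

\begin{proposition}\label{prop:key}
Under Assumptions~\ref{as:loss}--\ref{as:fit}, with probability at least $1-C_2(pK)^{-1}$, every optimal weight $w^*$ satisfies
\begin{equation}\label{eq:key}
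\norm{B^*(\hat w-w^*)}_2^2\le C_3\,T_{n,q}\,\norm{\hat w-w^*}_1 .
\end{equation}
\end{proposition}

For a nonempty $S\subseteq[K]$, the compatibility factor of \citet{wan2025} is
\[
\phi^2(S)=\inf\Big\{\frac{|S|\,\norm{B^*\Delta}_2^2}{\norm{\Delta_S}_1^2}:\ \Delta\in\W-w^*,\ \Delta_S\ne0,\ \norm{\Delta_{S^c}}_1\le\norm{\Delta_S}_1+2\norm{w^*_{S^c}}_1\Big\}.
\]

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:loss}--\ref{as:fit}, with probability at least $1-C_2(pK)^{-1}$,
\begin{equation}\label{eq:main}
\norm{\hat w-w^*}_1\le\max\Big\{C_1\frac{|S|}{\phi^2(S)}T_{n,q},\ 4\norm{w^*_{S^c}}_1\Big\}
\end{equation}
simultaneously for all optimal weights $w^*$ and all nonempty $S\subseteq[K]$ with $\phi^2(S)>0$.
\end{theorem}

\begin{remark}
Let $\Psi_{n,0}=T_{n,0}$, and let $\Psi_{n,q}=\max\{T_{n,q},H_q^{2/(q(2-q))}\epsilon\}$ for $q>0$. The theorem of \citet{wan2025} assumes $T_{n,q}\le c_1$ and fixes $w^*$. It asserts that, with probability at least $1-C(pK)^{-1}-Ce^{-cn}$,
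\[
\norm{\hat w-w^*}_1\le C\frac{|S|}{\phi^2(S)}T_{n,q}+C\norm{w^*_{S^c}}_1+C\sqrt{\frac{|S|}{\phi^2(S)}\Psi_{n,q}\norm{w^*_{S^c}}_1}
\]
for all $S$ with $|S|\le c_2\phi^2(S)/\Psi_{n,q}$. For nonempty $S$ this restriction forces $\phi^2(S)>0$, and for empty $S$ the bound is trivial because $\norm{\hat w-w^*}_1\le2$. Theorem~\ref{thm:main} therefore implies the original statement in its entire range.
\end{remark}

\subsection{Correct Models Are Included}

Suppose that $\beta^*$ minimizes $\E L(Y_1,\ip{\beta}{X_1})$ over $\R^p$, and that $\beta^*_{(k)}=\beta^*$ for all $k$ in a nonempty proper subset $\mathcal C$ of $[K]$. This holds for the set of correct models in \citet{wan2025}. Let $\tilde\phi$ be the Euclidean distance from $\beta^*$ to the convex hull of $\{\beta^*_{(k)}:k\notin\mathcal C\}$. It equals the quantity with the same name in their Section 3.2.1, since every direction in their definition is a multiple of a probability vector on the wrong models minus the vertex of the correct model.

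\begin{theorem}\label{thm:correct}
Under Assumptions~\ref{as:loss}--\ref{as:fit}, if $\tilde\phi>0$, then with probability at least $1-C_2(pK)^{-1}$,
\[
1-\sum_{k\in\mathcal C}\hat w_k\le 2C_3\,T_{n,q}/\tilde\phi^2 .
\]
\end{theorem}

The original version also requires $\Psi_{n,q}\le c_1\tilde\phi^2$ and $q<1$, and either a strongly convex loss or an additional sparsity condition.

\section{Concluding Remark}\label{sec:conclusion}

The weights live on a simplex with $K$ vertices, and for a smooth loss this simplex can be replaced by a finite grid before any probability is computed. Working there, instead of in the coefficient space $\R^p$, is what removes the empirical process theory and the second rate $\Psi_{n,q}$. We have not revisited the other results of \citet{wan2025}: the verification of Assumption~\ref{as:fit} for particular penalties, the minimax lower bound, asymptotic optimality, inference and computation.

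\appendix
\numberwithin{equation}{section}
\begin{center}
\Large\bfseries Appendix
\end{center}

Appendices~\ref{app:prop} and~\ref{app:thm} prove the proposition and the theorems. They use two lemmas stated in Appendix~\ref{app:lem}. The first is Bernstein's inequality, and the second is proved in Appendix~\ref{app:lemproof}.

\section{Proof of Proposition~\ref{prop:key}}\label{app:prop}

\begin{proof}
Write $T=T_{n,q}$, $\Delta=\hat w-w^*$ and $b=\max_k\norm{\beta^*_{(k)}}_2\le K_\beta$. Every entry of $\beta^*_{(k)}$ is at most $K_\beta$ in absolute value, so $b^2\le K_\beta^{2-q}H_q$ and
\begin{equation}\label{eq:b}
b\min(\epsilon,1)\le CT .
\end{equation}
Since $\norm{B^*\Delta}_2\le b\norm{\Delta}_1$, inequality \eqref{eq:key} is immediate whenever $b\norm{\Delta}_1\le CT$. By \eqref{eq:b} and $\norm{\Delta}_1\le2$, this disposes of the cases $T>1$, $\epsilon>c_0$ and $\norm{\Delta}_1<\epsilon$, where $c_0\in(0,1/2)$ is a small constant chosen in Step~2. So we assume $T\le1$ and $\epsilon\le c_0$, and need only prove \eqref{eq:key} when $\norm{\Delta}_1\ge\epsilon$.

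Let $Z$ and $\hat Z$ be the $n\times K$ matrices, with columns $z_k$ and $\hat z_k$, whose entries are
\[
Z_{ik}=\ip{\beta^*_{(k)}}{X_i},\qquad \hat Z_{ik}=\ip{\hat\beta^{[-m]}_{(k)}}{X_i}\quad(i\in\mathcal I_m).
\]
For $\mu\in\R^n$ put $\ell(\mu)=n^{-1}\sum_iL(Y_i,\mu_i)$, so that $CV(w)=n\ell(\hat Zw)$ and $R^*(w)=\E\ell(Zw)$. The function $\ell$ is convex. Its gradient for $\ip{\cdot}{\cdot}_n$ is $\ell'(\mu)=(L'(Y_i,\mu_i))_{i\le n}$, which is $L_u$-Lipschitz for $\norm{\cdot}_n$.

\medskip\noindent\emph{Step 1: Population optimality.}
Fix an optimal weight $w^*$, and define $\gamma_k=\E\ip{\ell'(Zw^*)}{z_k}_n$ and
\[
D(w)=\ell(Zw)-\ell(Zw^*)-\ip{\ell'(Zw^*)}{Z(w-w^*)}_n,\qquad w\in\W .
\]
By Assumption~\ref{as:loss}, $D(w)$ is an average of independent copies of a variable lying between $0$ and $\frac{L_u}{2}\ip{B^*(w-w^*)}{X_1}^2$. Together with Lemma~\ref{lem:curv}, this gives
\begin{equation}\label{eq:ED}
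2\kappa\norm{B^*(w-w^*)}_2^2\le\E D(w)\le C\norm{B^*(w-w^*)}_2^2 .
\end{equation}
Now $0\le R^*(w)-R^*(w^*)=\gamma^\top(w-w^*)+\E D(w)$. Replacing $w$ by $w^*+t(w-w^*)$, dividing by $t$ and letting $t\downarrow0$, we obtain
\begin{equation}\label{eq:opt}
\gamma^\top(w-w^*)\ge0\qquad\text{for all }w\in\W .
\end{equation}
If $w$ is also optimal, it follows that $\E D(w)\le0$, and hence $B^*w=B^*w^*$. Thus $Zw^*$, $\gamma$, $D$ and the events below are the same for all optimal weights.

\medskip\noindent\emph{Step 2: Finitely many averages.}
Let $N=\lfloor c_0^2/\epsilon^2\rfloor\ge1$. Let $\mathcal G$ be the set of vectors $(e_{k_1}+\dots+e_{k_N})/N$ with $k_1,\dots,k_N\in[K]$, so that $|\mathcal G|\le K^N\le e^{c_0^2n}$. We claim that, with probability at least $1-C(pK)^{-1}$, the following hold for all $k\in[K]$ and $w\in\mathcal G$:
\begin{gather}
\norm{\ell'(0)}_n\le C,\qquad\norm{z_k}_n\le Cb,\label{eq:Ea}\\
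\norm{\hat z_k-z_k}_n\le CT,\label{eq:Eb}\\
|\ip{\ell'(Zw^*)}{z_k}_n-\gamma_k|\le Cb\epsilon,\label{eq:Ec}\\
D(w)\ge\kappa\norm{B^*(w-w^*)}_2^2 .\label{eq:Ed}
\end{gather}
Each comes from Lemma~\ref{lem:bern} and a union bound.
\begin{itemize}
\item For \eqref{eq:Ea}, apply the lemma with $t=1$ to $L'(Y_i,0)^2$ and to $Z_{ik}^2$. The failure probability is at most $2(K+1)e^{-c_Bn}$.

\item For \eqref{eq:Eb}, take $\delta=2\epsilon$ in Assumption~\ref{as:fit} and recall that $n_{-1}\ge n/2$. All $JK$ errors $\norm{\hat\beta^{[-m]}_{(k)}-\beta^*_{(k)}}_2$ are at most $CT$, except with probability $4JK(pK)^{-2}$. Next, condition on the observations outside $\mathcal I_m$ and apply the lemma with $t=1$. The average of $(\hat Z_{ik}-Z_{ik})^2$ over $i\in\mathcal I_m$ is at most $2K_x^2\norm{\hat\beta^{[-m]}_{(k)}-\beta^*_{(k)}}_2^2$. This fails for some pair $(m,k)$ with probability at most $2JKe^{-c_Bn/J}$.

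\item For \eqref{eq:Ec}, the summands have $\psi_1$ norm at most $(K_y+L_uK_xK_\beta)K_xb$. Take $t=\epsilon\sqrt{2/c_B}$. The failure probability is at most $2K(pK)^{-2}$.

\item For \eqref{eq:Ed}, the summands have $\psi_1$ norm at most $\frac12L_uK_x^2\norm{B^*(w-w^*)}_2^2$. Take $t=t_0:=\min\{1,2\kappa/(L_uK_x^2)\}$ and use \eqref{eq:ED}. The failure probability is at most $2\exp(c_0^2n-c_Bt_0^2n)$.
\end{itemize}
Choose $c_0$ with $c_0^2\le c_Bt_0^2/(2J)$. Then $\epsilon\sqrt{2/c_B}\le1$, as the lemma requires. Since $n\ge c_0^{-2}\log(pK)$, each exponential factor above is at most $(pK)^{-2}$. This proves the claim. From now on the data are fixed and satisfy \eqref{eq:Ea}--\eqref{eq:Ed}.

\medskip\noindent\emph{Step 3: Rounding.}
Draw $k_1,\dots,k_N$ independently from the distribution $\hat w$ on $[K]$. Put $\tilde w=(e_{k_1}+\dots+e_{k_N})/N\in\mathcal G$, and let $\tilde\E$ denote expectation over these draws. Then $\tilde\E\tilde w=\hat w$ and, by independence and \eqref{eq:Ea},
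\[
\tilde\E\norm{Z(\tilde w-\hat w)}_n^2\le N^{-1}\max_k\norm{z_k}_n^2\le Cb^2\epsilon^2 .
\]
Because $\ell'$ is Lipschitz,
\[
D(\tilde w)\le D(\hat w)+\ip{\ell'(Z\hat w)-\ell'(Zw^*)}{Z(\tilde w-\hat w)}_n+\tfrac{L_u}{2}\norm{Z(\tilde w-\hat w)}_n^2,
\]
and the middle term has mean zero. Jensen's inequality and \eqref{eq:Ed} now give
\begin{equation}\label{eq:lower}
\kappa\norm{B^*\Delta}_2^2\le\kappa\,\tilde\E\norm{B^*(\tilde w-w^*)}_2^2\le\tilde\E D(\tilde w)\le D(\hat w)+Cb^2\epsilon^2 .
\end{equation}

\medskip\noindent\emph{Step 4: Empirical optimality.}
By \eqref{eq:Ea}, \eqref{eq:Eb} and $T\le1$, we have $\norm{\ell'(Z\hat w)}_n\le C$ and $\norm{\hat z_k}_n\le C$. The Cauchy--Schwarz inequality then gives, for every $k$,
\begin{align*}
&\big|\ip{\ell'(\hat Z\hat w)}{\hat z_k}_n-\ip{\ell'(Z\hat w)}{z_k}_n\big|\\
&\qquad\le L_u\norm{(\hat Z-Z)\hat w}_n\norm{\hat z_k}_n+\norm{\ell'(Z\hat w)}_n\norm{\hat z_k-z_k}_n\le CT .
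\end{align*}
Using first the convexity of $\ell$, and then this bound together with \eqref{eq:Ec} and \eqref{eq:b}, we get
\begin{align*}
D(\hat w)&\le\ip{\ell'(Z\hat w)}{Z\Delta}_n-\ip{\ell'(Zw^*)}{Z\Delta}_n\\
&\le\ip{\ell'(\hat Z\hat w)}{\hat Z\Delta}_n-\gamma^\top\Delta+CT\norm{\Delta}_1 .
\end{align*}
The first term on the last line is at most zero because $\hat w$ minimizes $\ell(\hat Zw)$ over $\W$. The second is at most zero by \eqref{eq:opt}. Hence \eqref{eq:lower} yields
\[
\kappa\norm{B^*\Delta}_2^2\le CT\norm{\Delta}_1+Cb^2\epsilon^2 .
\]
When $\norm{\Delta}_1\ge\epsilon$, we have $b^2\epsilon^2\le K_\beta\,b\epsilon\norm{\Delta}_1\le CT\norm{\Delta}_1$ by \eqref{eq:b}. This proves \eqref{eq:key}.
\end{proof}

\section{Proofs of the Theorems}\label{app:thm}

Both proofs are deterministic on the event of Proposition~\ref{prop:key}.

\subsection{Proof of Theorem~\ref{thm:main}}

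\begin{proof}
The entries of $\Delta=\hat w-w^*$ sum to zero and satisfy $-\Delta_k\le w^*_k$. Therefore
\[
\norm{\Delta}_1=2\sum_k\max(-\Delta_k,0)\le2\norm{\Delta_S}_1+2\norm{w^*_{S^c}}_1 .
\]
This is exactly the last constraint in the definition of $\phi^2(S)$. If $\norm{\Delta}_1\le4\norm{w^*_{S^c}}_1$, we are done. Otherwise the display gives $\norm{\Delta_S}_1>\norm{\Delta}_1/4$, so
\[
\frac{\phi^2(S)}{16|S|}\norm{\Delta}_1^2\le\norm{B^*\Delta}_2^2\le C_3T_{n,q}\norm{\Delta}_1 .
\]
Thus \eqref{eq:main} holds with $C_1=16C_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:correct}}

\begin{proof}
Let $\tau=\sum_{k\notin\mathcal C}\hat w_k$, and assume $\tau>0$. Form $w^*$ from $\hat w$ by moving all the mass outside $\mathcal C$ to one index in $\mathcal C$. Then $B^*w^*=\beta^*$, so $w^*$ is optimal. It depends on the data, which is allowed because \eqref{eq:key} holds for all optimal weights at once. We have $\norm{\hat w-w^*}_1=2\tau$ and
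\[
\norm{B^*(\hat w-w^*)}_2=\tau\Big\|\sum_{k\notin\mathcal C}\frac{\hat w_k}{\tau}\beta^*_{(k)}-\beta^*\Big\|_2\ge\tau\tilde\phi .
\]
Hence $\tau^2\tilde\phi^2\le2C_3T_{n,q}\tau$.
\end{proof}

\section{Some Useful Lemmas}\label{app:lem}

Expanding the exponential in the definition of the norms shows that $\E|U|\le\norm{U}_{\psi_1}$ and $\E V^4\le2\norm{V}_{\psi_2}^4$. We also use the standard bound $\norm{VV'}_{\psi_1}\le\norm{V}_{\psi_2}\norm{V'}_{\psi_2}$ \citep[Lemma 2.7.7]{vershynin2018}.

\begin{lemma}[Bernstein's inequality; {\citealp[Corollary 2.8.3 and Exercise 2.7.10]{vershynin2018}}]\label{lem:bern}
There is an absolute constant $c_B>0$ with the following property. If $U_1,\dots,U_r$ are independent and identically distributed with $\norm{U_1}_{\psi_1}\le a$, then for $0<t\le1$,
\[
\Prob\Big(\Big|\frac1r\sum_{i=1}^rU_i-\E U_1\Big|>ta\Big)\le2\exp(-c_Brt^2).
\]
\end{lemma}

The next lemma is the usual truncation bound for population curvature \citep[compare][]{negahban2012}. It involves no sample.

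\begin{lemma}\label{lem:curv}
Under Assumptions~\ref{as:loss} and~\ref{as:design}, there is a constant $\kappa>0$ with the following property. If $\norm{\beta}_2,\norm{\beta'}_2\le K_\beta$, $\mu=\ip{\beta}{X_1}$ and $\nu=\ip{\beta'}{X_1}$, then
\[
\E\big[L(Y_1,\mu)-L(Y_1,\nu)-L'(Y_1,\nu)(\mu-\nu)\big]\ge2\kappa\norm{\beta-\beta'}_2^2 .
\]
\end{lemma}

\section{Proof of Lemma~\ref{lem:curv}}\label{app:lemproof}

\begin{proof}
Let $A^2=8K_x^4K_\beta^2/\kappa_l$ and $\eta=\min_{|t|\le A}\inf_yL''(y,t)>0$. The expression in brackets is nonnegative, and it is at least $\eta(\mu-\nu)^2/2$ when $\mu^2+\nu^2\le A^2$. So it is always at least
\[
\frac\eta2(\mu-\nu)^2\Big(1-\frac{\mu^2+\nu^2}{A^2}\Big).
\]
Assumption~\ref{as:design} gives $\E(\mu-\nu)^2\ge\kappa_l\norm{\beta-\beta'}_2^2$. By the Cauchy--Schwarz inequality and the fourth moment bound in Appendix~\ref{app:lem},
\[
\E\big[(\mu-\nu)^2(\mu^2+\nu^2)\big]\le4K_x^4K_\beta^2\norm{\beta-\beta'}_2^2=\tfrac12A^2\kappa_l\norm{\beta-\beta'}_2^2 .
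\]
The lemma follows with $\kappa=\eta\kappa_l/8$.
\end{proof}

\end{document}
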